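\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Top}{Top}

\begin{document}
\title[Nonsmoothable $\Z\times\Z$-actions]{Nonsmoothable $\Z\times\Z$-actions on simply connected 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed simply connected smooth $4$-manifold not homeomorphic to $S^4$ has a $\Z\times\Z$-action whose generators are each conjugate to a diffeomorphism, and whose associated bundle over the torus is nonsmoothable. The $4$-sphere has no such action. The construction also works on an Enriques surface, without stabilization.
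\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper determines which simply connected $4$-manifolds have a $\Z\times\Z$-action with smoothable generators that is nonsmoothable even as a family. An action on $X$ is \emph{smoothable} if it is smooth for some smooth structure on $X$. Commuting homeomorphisms $f_1,f_2$ have a double mapping torus $X_{(f_1,f_2)}\to T^2$. This family is \emph{smoothable} if its structure group reduces to $\Diff(X)$ for some smooth structure. A smoothable action gives a smoothable family.

\begin{Theorem}\label{thm:main}
Let $X$ be a closed connected oriented smooth $4$-manifold containing a locally flat $2$-sphere $S$ with $[S]\neq0$ in $H_2(X;\Z_2)$. Then $X$ has self-homeomorphisms $f_1,f_2$, both isotopic to the identity, such that\textup{:}
\begin{enumerate}
\item They generate a group isomorphic to $\Z\times\Z$.
\item $f_1$ is a diffeomorphism of $X$, and $f_2$ is topologically conjugate to $f_1$. More generally, $f_1^mf_2^n$ is conjugate to $f_1^{m+n}$ whenever $m+n\neq0$.
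\item The $6$-manifold $X_{(f_1,f_2)}$ has nonzero Kirby--Siebenmann class. Hence neither the action nor the family is smoothable.
\end{enumerate}
\end{Theorem}

For simply connected manifolds this is sharp.

\begin{Theorem}\label{thm:sc}
A closed simply connected smooth $4$-manifold has a $\Z\times\Z$-action with smoothable generators and nonsmoothable double mapping torus if and only if it is not homeomorphic to $S^4$.
\end{Theorem}

Theorem~\ref{thm:main} does not smooth the powers of $f_1^{-1}f_2$. On a smaller class of manifolds, a second construction smooths every element.

\begin{Theorem}\label{thm:all}
Let $X_0$ be a closed connected oriented smooth $4$-manifold containing a smooth torus $T$ with trivial normal bundle and $[T]\ne0$ in $H_2(X_0;\Z_2)$. Then $X_0\#4\bCP^2$ has a $\Z\times\Z$-action with nonsmoothable double mapping torus, whose smoothable subgroups are exactly those of even or infinite index.
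\end{Theorem}

Nakamura \cite{N} found a nonsmoothable $\Z\times\Z$-action with smoothable generators on the connected sum of an Enriques surface and $S^2\times S^2$, by applying Seiberg--Witten theory to the double mapping torus. Theorem~\ref{thm:main} covers this manifold. It also covers the Enriques surface itself, which has $S^2\times S^2$ as a topological summand \cite{HK}. Baraglia \cite{B1} extended Nakamura's obstruction, for instance to $2\CP^2\#11\bCP^2$. Y.~Kato \cite{K} gave nonsmoothable $\Z_2\times\Z_2$-actions with smoothable proper subgroups. T.~Kato, Konno and Nakamura \cite{KKN} constructed nonsmoothable $\Z^{m-2}$-actions on $2(-E_8)\#m(S^2\times S^2)$, $m\geq3$, for which every proper subset of the generators is smoothable. Baraglia \cite{B2} obtained nonsmoothable families for all simply connected indefinite $X$ with $|\sign X|>8$, over a torus of dimension $\min(b_+,b_-)$, or two less in the spin case. In our results the base is always $T^2$, and there is no condition on the signature or on definiteness.

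Our obstruction is the Kirby--Siebenmann class. It was applied to finite group actions by Kwasik and Lee \cite{KL}, and to pseudo-isotopies by Orson, Powell and Randal-Williams \cite{OPR}. The main ingredient is a homeomorphism with nonzero Casson--Sullivan invariant. Galvin \cite{Ga}, building on Cappell--Shaneson and others, produces these on any orientable $4$-manifold with an $S^2\times S^2$ summand. We need one on a manifold that fits inside a $4$-ball, and obtain it from a theorem of Conway and Powell \cite{CP}. We then repeat it along an orbit of a diffeomorphism, in the manner of Mather \cite{M}.

\section{Constraints on smoothings}\label{sec:constraint}

We use the following facts (\cite[Essay IV]{KS}, \cite[Chapters 8 and 10]{FQ}). Let $W$ be a topological $n$-manifold without boundary, let $K\subset W$ be closed, and fix a smooth structure on $W\setminus K$.
\begin{itemize}
\item There is a class $\ks(W,K)\in H^4(W,W\setminus K;\Z_2)$ that maps to $\ks(W)$. It is natural under passing to open subsets, enlarging $K$, and multiplying by $\R$. It vanishes if the smooth structure extends over $W$.
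\item This class depends only on the homotopy class of the induced lift to $B\mathrm{PL}$ of the stable tangent microbundle of $W\setminus K$. Lifts over a manifold $W'$, if they exist, are classified by $H^3(W';\Z_2)$.
\item A closed spin topological $4$-manifold $V$ has $\ks(V)\equiv\sign(V)/8\pmod 2$.
\end{itemize}
When $K$ is a compact ANR, we regard $\ks(W,K)$ as an element of $H_{n-4}(K;\Z_2)$ by duality. The total space of a smoothable family over $T^2$ has $\ks=0$, since its tangent microbundle comes from a vector bundle.

We write $W_h$ for the mapping torus of $h\colon W\to W$, and put $\Lambda=\Z[t^{\pm1}]$. Call a compact connected smooth spin $4$-manifold $A$ \emph{admissible} if $\partial A$ is nonempty and connected and $\pi_1(A)=\Z$ is generated by a loop $c\subset\partial A$.

Let $g$ be a homeomorphism of such an $A$ that is the identity near $\partial A$. The product smoothing near $\partial A\times S^1$ gives a relative Kirby--Siebenmann class in $H_1(A_g;\Z_2)$. Its intersection with a fibre is zero, because the fibre is smooth. So it has the form
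\[
\cs(g)\,[c],\qquad \cs(g)\in\Z_2.
\]
This is the Casson--Sullivan invariant of $g$. Any other smooth structure on $\Int A$ gives the same value, because $H^3(A;\Z_2)\cong H_1(A,\partial A;\Z_2)=0$.

We compute $\cs(g)$ by a signature. Let $Z$ be a closed oriented topological $5$-manifold and $x\in H^1(Z;\Z)$. By transversality \cite[9.5]{FQ}, $x$ is dual to a bicollared $4$-manifold $V$. Its signature $\sigma(Z,x)$ is a bordism invariant of $(Z,x)$, and $\ks(V)=\langle\ks(Z)\cup x,[Z]\rangle$.

Let $Y=(S^1\times S^3)\#Q$, with $Q$ a closed simply connected oriented topological $4$-manifold. Then $H_2(Y;\Lambda)=H_2(Q)\otimes\Lambda$. Let $\Gamma$ be the group of orientation-preserving homeomorphisms of $Y$ that fix a base point $y_0$ and act trivially on $\pi_1(Y)=\Z$. For $\gamma\in\Gamma$, put
\[
\Phi(\gamma)=\sigma(Y_\gamma,x),
\]
where $x$ restricts to the generator of $H^1(Y;\Z)$ and vanishes on $y_0\times S^1$. Bundles over a pair of pants show that $\Phi\colon\Gamma\to\Z$ is a homomorphism. The next proof is Novikov's argument for codimension one signatures \cite{Nov}.

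\begin{Proposition}\label{prop:factor}
$\Phi(\gamma)$ depends only on the action of $\gamma$ on $H_2(Y;\Lambda)$.
\end{Proposition}

\begin{proof}
Suppose that $\gamma$ acts trivially; we show that $\Phi(\gamma)=0$. Use rational coefficients. The infinite cyclic cover $\widetilde Z$ of $Y_\gamma$ defined by $x$ is the mapping torus of the based lift of $\gamma$ to the universal cover of $Y$. By the Wang sequence, $H_2(\widetilde Z)\cong H_2(Y;\Q[t^{\pm1}])$, which is a free module.

A lift of $V$ cuts $\widetilde Z$ into two sides. By Mayer--Vietoris, the kernel $I$ of $H_2(V)\to H_2(\widetilde Z)$ is the sum of the kernels for the two sides. Both of these are isotropic, so the intersection form on $I$ has signature zero.

The orthogonal complement $I^\perp$ is dual to the image of $H^2(\widetilde Z)\to H^2(V)$. Its image in $H_2(\widetilde Z)$ is therefore $H^2(\widetilde Z)\frown[V]$. This subspace is finite dimensional, and it is $t$-invariant because $tV$ is homologous to $V$. So it is a torsion submodule, and hence zero. Thus $I^\perp\subset I$, and $\sign V=\sign(I/I^\perp)=0$.
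\end{proof}

\begin{Proposition}\label{prop:cs}
Let $A\subset Y$ be admissible, with $\pi_1(A)\cong\pi_1(Y)$ under inclusion and $y_0\in\partial A$. Let $g$ be as above, and let $\hat g\in\Gamma$ be its extension by the identity. Then $\cs(g)\equiv\Phi(\hat g)/8\pmod2$.
\end{Proposition}

\begin{proof}
Let $Z=A_g\cup-(A\times S^1)$, the mapping torus of $g\cup\id$ on the double of $A$. Define $x$ on $Z$ as before. By cutting and pasting, $(Y_{\hat g},x)$ is bordant to the disjoint union of $(Z,x)$ and $(Y\times S^1,x)$. The last pair has $\sigma=0$, so $\sigma(Z,x)=\Phi(\hat g)$.

The double of $A$ is spin and has fundamental group $\Z$. Its spin structures are determined by their restrictions to $-A$, so $g\cup\id$ preserves them. Hence $Z$ is spin, and so is a submanifold $V$ dual to $x$. Since $Z$ is smooth outside $A_g$,
\[
\cs(g)=\langle\ks(Z)\cup x,[Z]\rangle=\ks(V)\equiv\Phi(\hat g)/8\pmod 2.\qedhere
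\]
\end{proof}

\section{Nonsmoothable self-homeomorphism of a disc exterior}\label{sec:block}

In this section we find an admissible $A$ and a homeomorphism $g$ with $\cs(g)=1$. We begin on the closed manifold $Y$.

\begin{Lemma}\label{lem:gamma}
If $b_+(Q),b_-(Q)\geq11$, there is $\gamma\in\Gamma$ such that $\Phi(\gamma)=\pm8$ and $\gamma_*\equiv1\pmod{(t-1)^2}$ on $H_2(Y;\Lambda)$.
\end{Lemma}

\begin{proof}
By the classification of indefinite unimodular forms, $H_2(Q)$ has an orthogonal summand $R=E_8\oplus H\oplus H$, where $H$ is the hyperbolic plane. By Freedman's classification \cite[Chapter 10]{FQ}, each summand of $R$ isomorphic to $E_8$ or $H$ is carried by a connected summand $P$ of $Q$. Let $\pi_P$ be the orthogonal projection of $H_2(Q)$ onto it.

Write $Y=Y'\#P$, with $y_0$ in $S^1\times S^3$. Let $s_P\in\Gamma$ slide $P$ once around the generator of $\pi_1(Y')$, avoiding $y_0$. With the appropriate direction of sliding,
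\[
(s_P)_*=1+(t-1)\pi_P,\qquad \Phi(s_P)=\epsilon\sign P,
\]
where $\epsilon=\pm1$ does not depend on $P$. For the second formula, the mapping torus of $s_P$ is the fibrewise connected sum of $Y'\times S^1$ and $P\times S^1$ along a section on which $x$ has degree $\epsilon$. So it is bordant, together with $x$, to their disjoint union.

Let $J$ be the additive group generated by the projections onto hyperbolic planes in $R$. We claim that $\pi_{E_8}\in J$. Identify $\operatorname{End}(R)$ with $R\otimes R$, and write $uv=u\otimes v+v\otimes u$. A hyperbolic pair $(e,e')$ spans a plane with projection $ee'$. If $v\in R$ is orthogonal to $e$ and $e'$, then $(e,\,e'+v-\frac12(v\cdot v)e)$ is also a hyperbolic pair. Therefore
\[
ev-\tfrac12(v\cdot v)\,ee\in J.
\]
The complement of $(e,e')$ in $R$ is even, unimodular and indefinite, so it contains a hyperbolic pair $(v_1,v_2)$. Taking $v=v_1,v_2,v_1+v_2$ gives $ee\in J$, and then $ev\in J$ for all $v\in R$. The pairs just written down also show that members of hyperbolic pairs span $R$. So $uv\in J$ for all $u,v\in R$. The inverse Gram matrix of $E_8$ is integral and symmetric with even diagonal, and the claim follows.

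Write $\pi_{E_8}=\sum n_i\pi_{H_i}$ with hyperbolic planes $H_i$. Then $\gamma=s_{E_8}\prod_is_{H_i}^{-n_i}$ has both required properties.
\end{proof}

To move $\gamma$ onto a manifold with boundary, we need two results.

\begin{Theorem}[Hambleton--Teichner {\cite[Corollary 3]{HT}}]\label{thm:HT}
A closed oriented topological $4$-manifold with $\pi_1=\Z$ and $b_2-|\sign|\geq6$ is homeomorphic to the connected sum of $S^1\times S^3$ and a simply connected manifold.
\end{Theorem}

For admissible $A$ we have $H_i(A,\partial A;\Lambda)=0$ for $i\leq1$. Duality and universal coefficients then show that $H_2(A;\Lambda)\cong\Hom(H_2(A,\partial A;\Lambda),\Lambda)$ is torsion free, and that $H_1(\partial A;\Lambda)$ is the cokernel of the adjoint of the intersection form $\lambda_A$. Here is the case of the Conway--Powell theorem that we use.

\begin{Theorem}[Conway--Powell {\cite[Theorem 1.10]{CP}}]\label{thm:CP}
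Let $A$ be admissible, with $H_1(\partial A;\Lambda)$ a torsion module. Every isometry of $(H_2(A;\Lambda),\lambda_A)$ that induces the identity on $H_1(\partial A;\Lambda)$ is realized by a homeomorphism of $A$ fixing $\partial A$ pointwise.
\end{Theorem}

Let $N$ be any oriented $D^2$-bundle over $S^2$. Fix a disc $D_0\subset S^2$ and two fibres $L,L'$ over its interior, with parallel orientations. Make twelve finger moves of $L'$ through $L$, by a diffeomorphism $\varphi$ compactly supported in $\Int(D_0\times D^2)$. Put $L_+=L$ and $L_-=\varphi(L')$. These discs meet in twelve positive and twelve negative points. Define
\[
A=N\setminus(\text{an open regular neighbourhood of }L_+\cup L_-\cup\partial N).
\]
The group $\pi_1(N\setminus(L\cup L'))=\Z$ is generated by either meridian, and the two meridians satisfy $\mu_++\mu_-=0$. Finger moves only add commutator relations. So $\pi_1(A)=\Z$, generated by a meridian $c\subset\partial A$ of $L_+$. The boundary $\partial A$ is connected, and $A$ is spin because it lies in the contractible set $N\setminus L$. Thus $A$ is admissible.

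\begin{Proposition}\label{prop:g}
This $A$ has a homeomorphism $g$ of infinite order that is the identity near $\partial A$ and satisfies $\cs(g)=1$.
\end{Proposition}

\begin{proof}
First we embed $A$ in a closed manifold. Blow up the $24$ points of $L_+\cap L_-$, using $\bCP^2$ at the positive points and $\CP^2$ at the negative ones. The proper transforms of $L_\pm$ are disjoint discs, and each exceptional sphere $e_i$ can be oriented to meet both with sign $+1$. Let $\hat A$ be the exterior of these discs.

The manifold $\hat A$ is obtained from $A$ by attaching $24$ pieces $S^1\times[0,1]\times D^2$ along $S^1\times[0,1]\times\partial D^2$. Here $S^1\times[0,1]$ is the twice punctured $e_i$. The factor $S^1$ represents a meridian, and $\partial D^2$ represents $\pm(\mu_++\mu_-)=0$. Hence $\pi_1(\hat A)=\Z$, and
\begin{equation}\label{eq:rel}
H_3(\hat A,A;\Lambda)=0,\qquad H_2(\hat A,A;\Lambda)\cong(\Lambda/(t-1))^{24}.
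\end{equation}
The boundary of $\hat A$ has a genus one Heegaard splitting, and its fundamental group maps onto $\Z$. So it is $S^1\times S^2$. Put $Y=\hat A\cup(S^1\times D^3)$, which has $\pi_1(Y)=\Z$. The classes $e_i-e_j$ have zero intersection with both proper transforms, so they come from $H_2(\hat A)$. This gives $b_\pm(Y)\geq11$. By Theorem~\ref{thm:HT}, $Y$ splits as $(S^1\times S^3)\#Q$. Choose the base point in $\partial A$, and take $\gamma$ from Lemma~\ref{lem:gamma}.

Put $M=H_2(Y;\Lambda)$ and $M_A=H_2(A;\Lambda)$. We have $H_2(Y,\hat A;\Lambda)=0$ and $H_3(Y,\hat A;\Lambda)=\Lambda/(t-1)$, so $H_2(\hat A;\Lambda)\to M$ is onto with torsion kernel. Since $M_A$ is torsion free, \eqref{eq:rel} shows that $M_A$ injects into $M$, with
\[
(t-1)M\subset M_A\subset M.
\]
The form on $M$ is unimodular. So $\lambda_A$ is nondegenerate, and the dual lattice $M_A^\#\subset M\otimes_\Lambda\Q(t)$ lies in $(t-1)^{-1}M$. In particular $H_1(\partial A;\Lambda)=M_A^\#/M_A$ is torsion. Moreover,
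\[
(\gamma_*^{\pm1}-1)M_A^\#\subset(t-1)M\subset M_A.
\]
Thus $\gamma_*$ restricts to an isometry of $M_A$ that is trivial on $H_1(\partial A;\Lambda)$. Theorem~\ref{thm:CP} realizes it by a homeomorphism $g$ of $A$. Using a collar, we make $g$ the identity near $\partial A$.

The maps $\hat g_*$ and $\gamma_*$ agree on $M_A$, and therefore on $M$. By Proposition~\ref{prop:factor}, $\Phi(\hat g)=\pm8$. So $g$ has infinite order, and $\cs(g)=1$ by Proposition~\ref{prop:cs}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sc}}\label{sec:proof}

Let $X$ and $S$ be as in Theorem~\ref{thm:main}. The plan is to place $A$ in the intersection of two smooth balls, and to make these balls the basins of a sink and a source. Fix an open tubular neighbourhood $U_0$ of $S$ that is the interior of a closed one \cite[9.3]{FQ}.

\begin{Lemma}\label{lem:balls}
For a suitable $N$, there are a connected open set $U\subset U_0$, smooth closed $4$-balls $B_\pm\subset U$, and a topological embedding $A\subset\Int B_+\cap\Int B_-$ with the following property. The loop $c$ bounds singular discs $D_\pm\subset B_\pm$ such that $[D_+\cup D_-]=[S]$ in $H_2(X;\Z_2)$.
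\end{Lemma}

\begin{proof}
We first find an open set $U\subset U_0$, homeomorphic to some $\Int N$, with three properties:
\begin{itemize}
\item[(a)] the zero section is homologous to $\pm S$;
\item[(b)] the homeomorphism is a diffeomorphism over $D_0$;
\item[(c)] every compact subset of $U\setminus L$, or of $U\setminus L'$, lies in the interior of a smooth ball in $U$.
\end{itemize}
If $S$ is smooth, a smooth tubular neighbourhood will do. In general we use two results of Quinn \cite[2.2.2 and 2.2.4]{Q}; see also \cite[Section 5]{Go}. A homeomorphism between smooth $4$-manifolds can be isotoped to be smooth near a given point. A smooth manifold homeomorphic to $D^2\times\R^2$ contains a smoothly embedded Casson handle attached along $\partial D^2\times0$.

By the first result, after an isotopy and a shrinking of the fibres, we may assume that the bundle coordinates are smooth over a neighbourhood of a small disc $D_0$. By the second, the part over the complementary disc contains a Casson handle $CH$ attached along $\partial D_0\times0$. Shrink the fibres over $D_0$ to match the attaching region, and put $U=(D_0\times\R^2)\cup CH$. By Freedman's theorem \cite{F}, $CH$ is homeomorphic to $D^2\times\R^2$ relative to its attaching region. This gives (b). It also gives (a), since the part of the bundle containing $CH$ is contractible.

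The set $U\setminus L$ is $CH$ with an open collar added to its boundary, so it is diffeomorphic to $\Int CH$. A compact subset of it therefore lies in a finite Casson tower, which is a regular neighbourhood of a graph. As $U$ is simply connected and $4$-dimensional, this graph can be smoothly isotoped into a small ball. This proves (c) for $L$, and the same argument applies to $L'$.

By (b), $\varphi$ is a diffeomorphism of $U$, so (c) also holds for $L_-=\varphi(L')$. Let $D_+$ be a disc bounded by $c$ in the contractible set $U\setminus L_+$. Let $D_-\subset U\setminus L_-$ be the normal disc to $L_+$ bounded by $c$. The sphere $D_+\cup D_-$ meets the fibre $L_+$ once, so it generates $H_2(U)$. Now apply (c) to the compact sets $A\cup D_\pm\subset U\setminus L_\pm$.
\end{proof}

Since $[S]\neq0$, neither of $B_\pm$ contains the other. Identify each with the unit ball, and choose round closed balls
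\[
b_+\subset\Int B_+\setminus B_-,\qquad b_-\subset\Int B_-\setminus B_+.
\]
Define $f$ on the disjoint union $B_+\sqcup b_-$ as the homothety of $B_+$ onto $b_+$ and the homothety of $b_-$ onto $B_-$. This is an orientation-preserving embedding. By the disc theorem, it extends to a diffeomorphism $f$ of $X$ that is supported in $U$ and isotopic to the identity. Let $p_\pm\in b_\pm$ be the centres of the homotheties.

Put $A_j=f^j(A)$. Then $A_j\subset b_+$ for $j>0$ and $A_j\subset b_-$ for $j<0$, while $A$ misses $b_+\cup b_-$. So the $A_j$ are pairwise disjoint. They converge to $p_\pm$ as $j\to\pm\infty$.

Take $g$ from Proposition~\ref{prop:g}. For a function $\psi\colon\Z\to\Z$, let $k_\psi$ equal $f^jg^{\psi(j)}f^{-j}$ on $A_j$ and the identity elsewhere. This is a homeomorphism however fast $\psi$ grows, because it preserves each $A_j$ and these sets shrink to $p_\pm$. Let $G$ be $k_\psi$ for the constant function $\psi=1$, and define
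\[
f_1=f,\qquad f_2=Gf.
\]

\begin{Lemma}\label{lem:conj}
The maps $f_1,f_2$ are isotopic to the identity and satisfy \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main}.
\end{Lemma}

\begin{proof}
The map $G$ is a product of a homeomorphism supported in $B_+$ and one supported in $B_-$. So it is isotopic to the identity by the Alexander trick.

We have $k_\psi k_{\psi'}=k_{\psi+\psi'}$, and $f^dk_\psi f^{-d}=k_{\psi'}$ for $\psi'(j)=\psi(j-d)$. In particular $G$ commutes with $f$. If $d=m+n\neq0$, take $\psi(j)=n\lfloor j/d\rfloor$. Then $\psi(j)-\psi(j-d)=n$ for all $j$, so
\[
k_\psi f^dk_\psi^{-1}=G^nf^d=f_1^mf_2^n.
\]
Finally, $f$ and $G$ both have infinite order, so $f_1^mf_2^n=\id$ only for $m=n=0$.
\end{proof}

\begin{Lemma}\label{lem:ks}
Let $E=X_{(f_1,f_2)}$. Then $\ks(E)$ is Poincar\'e dual to the class of $S$ in a fibre, and this class is nonzero.
\end{Lemma}

\begin{proof}
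Coefficients are in $\Z_2$. Using the basis $(G,f)$ of the acting group, write
\[
E=X_G\times[0,1]\big/(y,1)\sim(f(y),0).
\]
The sets $A$, $b_\pm$ and $B_\pm$ are $G$-invariant, and $A_G=A_g$. Since $f(B_+)=b_+$ and $f(b_-)=B_-$, the sets
\begin{align*}
\K_+&=\bigl((b_+)_G\times[0,\tfrac23]\bigr)\cup\bigl((B_+)_G\times[\tfrac23,1]\bigr),\\
\K_-&=\bigl((B_-)_G\times[0,\tfrac13]\bigr)\cup\bigl((b_-)_G\times[\tfrac13,1]\bigr)
\end{align*}
close up in $E$. They are disjoint, and $\K_\pm$ has the homotopy type of the section $T_\pm=p_\pm\times T^2$. Put
\[
\K=\K_+\cup\bigl(A_g\times[\tfrac13,\tfrac23]\bigr)\cup\K_-.
\]
The action is smooth off the closed invariant set $\{p_+,p_-\}\cup\bigcup_jA_j$, which lies in $C=b_+\sqcup A\sqcup b_-$. This gives $E\setminus\K$ a smooth structure. So $\ks(E)$ is dual to the image of $z=\ks(E,\K)\in H_2(\K)$.

The kernel of $H_1(A_g)\to H_1(\K_+)\oplus H_1(\K_-)$ is generated by $[c]$. By Mayer--Vietoris, $H_2(\K)$ is generated by $T_+$, $T_-$ and the sphere
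\[
\Sigma=\bigl(D_-\times\{\tfrac13\}\bigr)\cup\bigl(c\times[\tfrac13,\tfrac23]\bigr)\cup\bigl(D_+\times\{\tfrac23\}\bigr).
\]
Write $z=\epsilon_+[T_+]+\epsilon_-[T_-]+\epsilon[\Sigma]$. Intersecting with the slice $X_G\times\{\frac12\}$ gives
\[
\ks(X_G,C_G)=\epsilon_+[p_+\times S^1]+\epsilon_-[p_-\times S^1]+\epsilon[c]\in H_1(C_G).
\]
Intersect once more with a fibre $X$. The smooth structure extends over this fibre, so $\epsilon_+=\epsilon_-=0$. The component in $H_1(A_g)$ is $\cs(g)[c]$, computed with the smooth structure that $\Int A$ inherits from $X$. We saw in \S\ref{sec:constraint} that this choice does not matter, so $\epsilon=1$. Thus $z=[\Sigma]$. In $E$, the sphere $\Sigma$ is homotopic to $D_+\cup D_-$ in a fibre, which represents $[S]$.

It remains to show that $H_2(X)\to H_2(E)$ is injective. The monodromy on homology is trivial. So the kernel is the image of the differential $d^2\colon H_2(T^2;H_1(X))\to H_2(X)$ in the Serre spectral sequence. Every class in $H_1(X)$ is represented by a loop $\ell$ outside $U_0$. The action fixes $\ell$ pointwise, so $\ell\times T^2$ is a cycle in $E$. Hence $d^2=0$.
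\end{proof}

Lemmas~\ref{lem:conj} and \ref{lem:ks} prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
If $X$ is not homeomorphic to $S^4$, then $b_2(X)>0$ by \cite{F}. By Donaldson's theorem \cite{D} and the classification of indefinite forms, its intersection form is diagonalizable or has a hyperbolic summand. By Freedman's classification, $X$ has $\CP^2$, $\bCP^2$ or $S^2\times S^2$ as a topological summand. This supplies the sphere required in Theorem~\ref{thm:main}.

Conversely, the homotopy fibre of $B\mathrm O(5)\to B\Homeo(S^4)$ is $\Top(4)/\mathrm O(4)$, which is $2$-connected \cite[8.7]{FQ}. So every $S^4$-bundle over $T^2$ has a linear, and hence smooth, structure.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

Write a neighbourhood of $T$ as $T\times D^2$, with $T=\R^2/\Z^2$. Choose a smooth function $\rho$ on $D^2$ that equals $\frac12$ on a concentric disc $D'$ and vanishes near $\partial D^2$. Let $v\in\R^2$ act on $T\times D^2$ by
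\[
(z,w)\mapsto(z+\rho(w)v,\,w),
\]
and trivially on the rest of $X_0$. On $W=T\times D'$, the lattice $\Z^2$ acts through a free action of $\Z^2/2\Z^2$.

Let $P$ be Freedman's closed simply connected manifold with form $\langle-1\rangle$ and $\ks(P)=1$. Then $P\#P$ is homeomorphic to $2\bCP^2$. Take the $\Z^2$-equivariant connected sum with four copies of $P$ along an orbit in $\Int W$. This gives an action on $X'=X_0\#4P$, which is homeomorphic to $X_0\#4\bCP^2$.

Let $\Delta\subset\Z^2$ have index two. It acts on $W$ through a free involution, and on $W\#4P$ with quotient $(W/\Delta)\#2P$. Choose a ball in the interior of $W/\Delta$ containing both connected sum regions. There is a homeomorphism
\[
(W/\Delta)\#2P\longrightarrow(W/\Delta)\#2\bCP^2
\]
that is the identity outside this ball. Lift it to the double covers and extend it by the identity. It conjugates the action of $\Delta$ on $X'$ to the smooth action on the equivariant connected sum $X_0\#4\bCP^2$. Every subgroup of even or infinite index lies in some such $\Delta$, and so is smoothable.

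Let $E'$ and $E_0$ be the double mapping tori of $X'$ and $X_0$. The manifold $E'$ is smooth outside a copy of $P^\circ\times(\R^2/2\Z^2)$, where $P^\circ$ is the punctured $P$. So $\ks(E')$ is dual to the torus $\Theta=\mathrm{pt}\times(\R^2/2\Z^2)$.

Collapsing the copies of $P$ gives a map $E'\to E_0$, and the $\R^2$-action trivializes $E_0$ as $X_0\times T^2$. The composite $\Theta\to E_0\to X_0$ has the form $v\mapsto(z_0+v/2,w_0)$, which is a homeomorphism onto a parallel copy of $T$. Since $[T]\neq0$, we get $\ks(E')\neq0$. This class stays nonzero in every cover of odd degree. Therefore no subgroup of odd index is smoothable. \qed

\section{Remarks}\label{sec:remarks}

We close with three remarks. The first explains why our theorems concern the family as well as the action. For the action alone, the construction in \S\ref{sec:proof} works on every closed smooth $4$-manifold, including $S^4$. Take two overlapping balls $B_\pm$, neither containing the other, and a ball $A$ in $\Int B_+\cap\Int B_-$. Let $g$ be supported in $\Int A$ and have infinite topological entropy. Lemma~\ref{lem:conj} still holds. The map $G=f_2f_1^{-1}$ has infinite entropy, so it is not a diffeomorphism for any smooth structure. This argument gives no obstruction for the family.

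Second, the family in Theorem~\ref{thm:main} is trivial over the $1$-skeleton of $T^2$, so it is pulled back from a bundle over $S^2$. Consequently $\pi_1\Diff(X)\to\pi_1\Homeo(X)$ is not onto, for any smooth structure on $X$. For the $K3$ surface this is due to Baraglia and Konno \cite{BK}.

Third, we do not know whether every simply connected $X$ with $b_2>0$ has an action with nonsmoothable double mapping torus in which \emph{every} element is smoothable. Theorem~\ref{thm:all} gives one on $a\CP^2\#b\bCP^2$ for $a\geq1$ and $b\geq5$. There one takes $T$ to be a fibre of $\CP^2\#\bCP^2\to S^2$ with a trivial handle added. The theorem does not reach definite or spin manifolds.

\end{document}
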